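\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}

\begin{document}

\begin{center}
{\LARGE Playing for the remainder -- the $1/2$-conjecture\\[1ex] for the domination game is false}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Our main result is this: for every $k \ge 1$, there is a graph of minimum degree $2$ and order $n = 19k$ on which the domination game lasts at least $\frac{10}{19}n$ moves, and a connected one of order $n = 25k$ on which it lasts at least $\frac{13}{25}n$ moves. This disproves the conjecture of Bujt\'as, Ir\v{s}i\v{c} and Klav\v{z}ar that $\lceil n/2 \rceil$ moves always suffice. The proof keeps track of the structure of the non-dominated vertices, as does the approach to partial domination of Caro and Hansberg. The same method yields trees with game isolation number at least $\frac{10}{23}n$, which disproves the $3/7$-conjecture for the isolation game.
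\end{abstract}

\section{Introduction}

In the \emph{domination game}, introduced by Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}, two players take turns adding vertices to a set until it dominates a given graph. Every move has to dominate something new. One player, Dominator, wants the game to be short, and the other, Staller, wants it to be long. If Dominator begins and both play optimally, the number of moves is the \emph{game domination number} $\gamma_g(G)$.

A central question is how large $\gamma_g(G)$ can be in terms of the order $n$ of $G$. For \emph{graphs without isolated vertices}, the sharp bound $\frac{3}{5}n$ was conjectured by Kinnersley, West and Zamani \cite{KWZ} and proved by Versteegen \cite{Ver}. For \emph{minimum degree at least $2$}, the same bound had been obtained earlier by Henning and Kinnersley \cite{HeKi}, and Portier and Versteegen \cite{PoVe} lowered it to $\frac{10n+1}{17}$. For \emph{minimum degree at least $5$}, Bujt\'as \cite{Buj} proved a bound below $\frac{n}{2}$. Cycles need about $\frac{n}{2}$ moves (see \cite{Kos}), and Bujt\'as, Ir\v{s}i\v{c} and Klav\v{z}ar proposed that nothing worse can happen once leaves are excluded.

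\begin{conj}[The $1/2$-conjecture \cite{BIK}]\label{conj-half}
If $G$ has order $n$ and minimum degree at least $2$, then $\gamma_g(G) \le \lceil \frac{n}{2} \rceil$.
\end{conj}

They confirmed it for claw-free cubic graphs and supported it by computer experiments.

There is also a game for partial domination, the \emph{isolation game} of Bre\v{s}ar, Dravec, Johnston, Kuenzel and Rall \cite{BDJKR}. It stops as soon as the non-dominated vertices form an independent set, and its optimal length is denoted by $\iota_g(G)$. It is known that $\iota_g(G) \le \frac{n}{2}$ for all graphs \cite{BDJKR} and that $\iota_g(G) \le \frac{5}{11}n$ for trees of order at least $3$ \cite{BDHK}. Both papers give infinite families with $\iota_g(G) = \frac{3}{7}n$.

\begin{conj}[The $3/7$-conjecture \cite{BDJKR}]\label{conj-37}
If $G$ has order $n$ and no $K_2$-component, then $\iota_g(G) \le \lceil \frac{3}{7}n \rceil$.
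\end{conj}

To the best of our knowledge, both conjectures have remained open. We show that both fail, by an amount that is linear in $n$ and even for connected graphs.

The counterexamples share some features with the work of Caro and Hansberg \cite{CaHa}, who proposed to judge a set of vertices by the structure of the \emph{remainder} that it leaves non-dominated. They proved that, in a connected graph of order $n \ge 3$, at most $\frac{n}{3}$ vertices are enough to leave a remainder without edges. The only exception is $C_5$, where each single vertex leaves an edge. They also built graphs that are hard to isolate by joining copies of a small graph, through single edges, to the vertices of a connected graph.

Our construction resembles theirs, with $C_5$ as the small graph. An edge in the remainder is useful to Staller, since she can dominate just one of its ends and so gain a move. For this reason, a $5$-cycle together with the vertex it hangs from costs three moves, which is exactly the rate of Conjecture \ref{conj-half}. We then show that one new vertex, joined to three such pieces, costs a whole move instead of half a move.

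Two ingredients are borrowed. Staller's habit of answering in the piece where Dominator has just played is familiar from the extremal examples in \cite{KWZ, BDJKR}. Counting an unfinished piece with a fractional weight is in the spirit of mean values in combinatorial game theory and of the study of unions of graphs in \cite{DKR}. None of the cited theorems is needed to disprove the two conjectures.

\subsection{Notation}

All graphs are finite and simple. We write $n(G)$ for the order and $\delta(G)$ for the minimum degree of a graph $G$, and $kG$ for the disjoint union of $k$ copies of $G$. A vertex \emph{dominates} itself and its neighbors. For $S \subseteq V(G)$, the set of vertices dominated by members of $S$ is $N[S]$, and $R(S) = V(G) \setminus N[S]$ is the \emph{remainder} of $S$. The \emph{isolation number} $\iota(G)$ is the least size of a set whose remainder is independent.

\subsection{The two games}

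In both games, a \emph{position} is the set $S$ of vertices played so far, and play starts from $S = \emptyset$. A move adds one vertex $v$ to $S$.
\begin{enumerate}
\item[(1)] In the domination game, $v$ is \emph{legal} if it dominates a vertex of $R(S)$.
\item[(2)] In the isolation game, $v$ is \emph{legal} if it dominates a vertex of $R(S)$ that has a neighbor in $R(S)$.
\end{enumerate}
The players alternate and may not pass. A position without legal moves is \emph{final}, and the length of the game is the size of the final position. The optimal lengths are $\gamma_g(G)$ and $\iota_g(G)$ when Dominator begins, and $\gamma_g'(G)$ and $\iota_g'(G)$ when Staller begins.

\subsection{Structure of the paper}

Section 2 contains a simple principle for building strategies and the analysis of a pendant $5$-cycle.

Section 3 contains the main theorem and the counterexamples to Conjecture \ref{conj-half}.

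Section 4 treats the isolation game and disproves Conjecture \ref{conj-37}.

Section 5 lists some questions that remain open.

\section{Basic examples and facts}

\begin{ex}
The following small cases motivate our definitions.
\begin{enumerate}
\item[(1)] The remainder of any single vertex of $C_5$ is an edge, and $\iota(C_5) = 2$.
\item[(2)] $\gamma_g(C_5) = 3$ and $\gamma_g'(C_5) = 2$. Indeed, Staller can dominate just one end of that edge, while Dominator can dominate both.
\item[(3)] If a leaf is attached to $C_5$, then Staller can begin at the leaf. The remainder is a path on four vertices, which needs two more moves. So she now obtains three moves also when she has to begin.
\end{enumerate}
\end{ex}

Staller's strategies will be given by describing the positions that she wants to maintain.

\begin{lem}\label{la-safe}
Consider either of the two games. Suppose that some positions, including $\emptyset$, are declared \emph{safe} in such a way that the following conditions hold.
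\begin{enumerate}
\item[(a)] From every safe position that is not final, some legal move leads to a safe position.
\item[(b)] After any legal move from a safe position, either the new position is safe or some legal reply leads to a safe position.
\end{enumerate}
Then Staller can force the final position to be safe, regardless of who begins.
\end{lem}

\begin{proof}
By (a) and (b), Staller can always move to a safe position, so Dominator always moves from one. If Staller makes the last move, we are done. If Dominator makes it, then there is no legal reply, and the final position is safe by (b).
\end{proof}

For the rest of this section and in Section 3, we consider the domination game.

A \emph{unit} $U$ of a graph $G$ consists of an induced $5$-cycle $C$ and a vertex $s \notin V(C)$ such that exactly one edge joins $C$ to the rest of $G$, and this edge is $ps$ for some $p \in V(C)$. We call $s$ the \emph{link} and $p$ the \emph{port} of $U$. In a position $S$, we say that $U$ is
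\begin{itemize}
\item \emph{fresh}, if $S \cap V(U) = \emptyset$;
\item \emph{open}, if $|S \cap V(C)| = 1$ and $|R(S) \cap V(C)| = 2$;
\item \emph{secured}, if $|S \cap V(C)| \ge 3$, or if $|S \cap V(C)| = 2$ and $R(S)$ contains a vertex of $C - p$.
\end{itemize}
At most one of these states applies, and possibly none does. The \emph{weight} of $U$ is
\[
\varphi(U) = |S \cap \{s\}| +
\begin{cases}
1, & \text{if $U$ is fresh or secured},\\
\frac{1}{2}, & \text{if $U$ is open},\\
0, & \text{otherwise}.
\end{cases}
\]
The state and the weight of $U$ depend only on $S \cap V(U)$, so moves outside $U$ do not affect them.

\begin{lem}\label{la-unit}
Let $U$ be a unit with cycle $C$, link $s$ and port $p$.
\begin{enumerate}
\item[(i)] A secured unit stays secured, and a move on the cycle of a fresh unit makes it open.
\item[(ii)] A move at $s$ does not decrease $\varphi(U)$. A move on $C$ decreases $\varphi(U)$ by at most $\frac{1}{2}$, and it can decrease $\varphi(U)$ only if $U$ is fresh or open.
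\item[(iii)] If $U$ is fresh, then $s$ is legal.
\item[(iv)] If $U$ is open, then some legal move on $C$ makes it secured and thus increases $\varphi(U)$ by $\frac{1}{2}$. If $p$ is not dominated, this move can be chosen different from $p$.
\item[(v)] In a final position $S$, we have $|S \cap V(U)| \ge 2 + \varphi(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A vertex of $C - p$ can be dominated only from $C$. Hence, a secured unit with two played vertices on $C$ keeps its non-dominated vertex until a third vertex of $C$ is played. If $U$ is fresh, then no vertex of $C$ is dominated, and a move on $C$ dominates exactly three of them.

(ii) A move at $s$ raises the first summand of $\varphi(U)$ by $1$ and lowers the second by at most $1$. A move on $C$ leaves the first summand unchanged. By (i), it changes the second from $1$ to $\frac{1}{2}$ if $U$ is fresh, and leaves it at $1$ if $U$ is secured. In the other cases the second summand was $\frac{1}{2}$ or $0$, and it remains non-negative.

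(iii) The port $p$ is not yet dominated.

(iv) Write $C = y_0y_1y_2y_3y_4y_0$, where $y_0$ is the played vertex. Then $y_2, y_3 \in R(S)$, and by symmetry we may assume that $y_3 \neq p$. The move $y_1$ is legal because it dominates $y_2$. It leaves $y_3$ in the remainder, so $U$ becomes secured. If $p$ was not dominated, then $p = y_2 \neq y_1$.

(v) Here $R(S) = \emptyset$, so $U$ is neither fresh nor open. The four vertices of $C - p$ are dominated from $C$, which gives $|S \cap V(C)| \ge 2$. If $U$ is secured, then $|S \cap V(C)| \ge 3$. Adding $|S \cap \{s\}|$ gives the inequality.
\end{proof}

\section{Lower bounds for the game domination number}

\subsection{Bounds in terms of order}

For $r \ge 3$, let $T_r$ be the graph formed by $r$ disjoint units $U_1, \ldots, U_r$, with links $s_1, \ldots, s_r$, and one more vertex $w$ whose neighbors are $s_1, \ldots, s_r$ (see Figure \ref{fig-T}). We call $w$ the \emph{center} and the links $s_i$ with $i \ge 4$ the \emph{spare links} of $T_r$. Note that $n(T_r) = 6r+1$ and $\delta(T_r) = 2$.

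\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=above:$w$] (w) at (0,2.6) {};
\foreach \i/\x in {1/-3,2/0,3/3}{
  \node[v,label=below right:$s_{\i}$] (s\i) at (\x,1.6) {};
  \foreach \j in {0,...,4}{\node[v] (c\i\j) at ($(\x,0)+({90+72*\j}:0.7)$) {};}
  \draw (w)--(s\i)--(c\i0)--(c\i1)--(c\i2)--(c\i3)--(c\i4)--(c\i0);
}
\end{tikzpicture}
\caption{The graph $T_3$. Two disjoint copies of it violate Conjecture \ref{conj-half}.}\label{fig-T}
\end{figure}

\begin{thm}\label{thm-main}
Let $G$ be a graph of order $n$ obtained from the disjoint union of $T_{r_1}, \ldots, T_{r_k}$, where all $r_j \ge 3$, by adding any set of edges between spare links. Then $\delta(G) = 2$ and
\[
\min\{\gamma_g(G), \gamma_g'(G)\} \ge \frac{n+k}{2}.
\]
\end{thm}

\begin{proof}
The added edges avoid the cycles of the units. Hence all units remain units in $G$, and $\delta(G) = 2$. We call the graphs $T_{r_1}, \ldots, T_{r_k}$ the \emph{pieces} of $G$. For a piece $T = T_r$ and a position $S$, put
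\[
\Phi(T) = |S \cap \{w\}| + \sum_{i=1}^{r} \varphi(U_i).
\]
By Lemma \ref{la-unit}~(ii), one move decreases $\Phi(T)$ by at most $\frac{1}{2}$. A move at $w$ increases $\Phi(T)$ by exactly $1$. We say that $T$ is of
\begin{itemize}
\item \emph{type A}, if $w, s_1, s_2, s_3 \in R(S)$ and every unit of $T$ is fresh or secured;
\item \emph{type B}, if at least two of $s_1, s_2, s_3$ lie in $R(S)$ and $\Phi(T) \ge r + \frac{1}{2}$;
\item \emph{type C}, if $\Phi(T) \ge r+1$.
\end{itemize}
In a piece of type A, neither the center nor a link has been played, and so $\Phi(T) = r$. A position is \emph{safe} if every piece is of at least one of the three types. At the start, all pieces are of type A.

The only vertices of a piece that can be dominated from another piece are its spare links, and the types do not depend on whether these are dominated. Thus, a move affects only the type of the piece in which it is made. We now verify the two conditions of Lemma \ref{la-safe}.

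\medskip\noindent
\emph{Condition (a).} Consider a safe position that is not final. If some piece is of type A or B, Staller plays its center. This is legal, because one of $s_1, s_2, s_3$ is not dominated, and it makes the piece of type C.

Otherwise all pieces are of type C, and it is enough to find a legal move that decreases no weight. If some unit is open, she secures it by Lemma \ref{la-unit}~(iv). If no unit is open but some unit is fresh, she plays its link, using Lemma \ref{la-unit}~(ii) and (iii). If no unit is open or fresh, then any legal move will do, by Lemma \ref{la-unit}~(ii).

\medskip\noindent
\emph{Condition (b).} Suppose that, from a safe position, Dominator plays a vertex $v$ of the piece $T = T_r$. Before this move, $\Phi(T) \ge r$. If $v = w$, then $T$ becomes of type C and the position is safe. So let $v \neq w$. Then $v$ belongs to a unit $U_i$, and it dominates no vertex of $\{s_1, s_2, s_3\}$ other than possibly $s_i$. We distinguish three cases, according to the type of $T$ before the move.

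\medskip\noindent
\emph{Case 1: $T$ was of type C.} Now $\Phi(T) \ge r + \frac{1}{2}$. If $\Phi(T) \ge r+1$, the position is safe. Otherwise $\Phi(T) = r + \frac{1}{2}$ is not an integer, so $T$ has an open unit. Staller secures this unit, which restores $\Phi(T) = r+1$.

\medskip\noindent
\emph{Case 2: $T$ was of type B.} Now $\Phi(T) \ge r$, and at least one of $s_1, s_2, s_3$ is still not dominated. Hence $w$ is legal. Staller plays it, and $T$ becomes of type C.

\medskip\noindent
\emph{Case 3: $T$ was of type A.} Let $p$ be the port of $U_i$.

\smallskip\noindent
\emph{Subcase 3.1: $v = s_i$.} By Lemma \ref{la-unit}~(ii), we still have $\Phi(T) \ge r$. At least two of $s_1, s_2, s_3$ are not dominated, so Staller can play $w$. Then $T$ is of type C.

\smallskip\noindent
\emph{Subcase 3.2: $v \neq s_i$ and $U_i$ was secured.} The unit stays secured, so $\Phi(T) = r$. Staller plays $s_i$, which is legal because $w$ is not dominated. Then $\Phi(T) = r+1$, and $T$ is of type C.

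\smallskip\noindent
\emph{Subcase 3.3: $v \neq s_i$, $U_i$ was fresh and $v$ dominates $p$.} Now $U_i$ is open and $\Phi(T) = r - \frac{1}{2}$. Staller plays $s_i$, which is again legal because $w$ is not dominated. As $p$ was already dominated, $U_i$ remains open, and so $\Phi(T) = r + \frac{1}{2}$. Among $s_1, s_2, s_3$, only $s_i$ can be dominated. Hence $T$ is of type B.

\smallskip\noindent
\emph{Subcase 3.4: $v \neq s_i$, $U_i$ was fresh and $v$ does not dominate $p$.} Again $U_i$ is open. By Lemma \ref{la-unit}~(iv), Staller can secure it by a move on its cycle different from $p$. Neither her move nor $v$ dominates a vertex outside this cycle. Hence $T$ is again of type A.

\medskip
By Lemma \ref{la-safe}, Staller can force a safe final position $S$, whoever begins. Since $R(S) = \emptyset$, no piece is of type A or B, and so all pieces are of type C. For each piece $T = T_r$, Lemma \ref{la-unit}~(v) gives
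\[
|S \cap V(T)| \ge 2r + \Phi(T) \ge 3r+1 = \frac{n(T)+1}{2}.
\]
Summing over the $k$ pieces, we obtain $|S| \ge \frac{n+k}{2}$.
\end{proof}

For $k = 1$, the bound of Theorem \ref{thm-main} equals $\lceil \frac{n}{2} \rceil$, so the gain is hidden by the rounding. For every $k \ge 2$, it is larger than $\lceil \frac{n}{2} \rceil$.

\begin{cor}\label{cor-19}
For every $k \ge 1$, the graph $G = kT_3$ has order $n = 19k$, all its degrees are $2$ or $3$, and $\gamma_g(G) \ge \frac{10}{19}n$. In particular, $2T_3$ has $38$ vertices and game domination number at least $20$, so Conjecture \ref{conj-half} is false.
\end{cor}

\subsection{Bounds in terms of order: connected graphs}

\begin{cor}\label{cor-25}
Conjecture \ref{conj-half} also fails for connected graphs. More precisely:
\begin{enumerate}
\item[(i)] For every $k \ge 1$, there is a connected outerplanar graph $G$ of order $n = 25k$ with $\delta(G) = 2$ and $\gamma_g(G) \ge \frac{13}{25}n$. For $k = 2$, it has $50$ vertices and $\gamma_g(G) \ge 26$.
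\item[(ii)] For every $n \ge 175$, there is a connected outerplanar graph $G$ of order $n$ with $\delta(G) = 2$ and $\gamma_g(G) > \max\{ \lceil \frac{n}{2} \rceil, \frac{13}{25}n - 3 \}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take $k$ copies of $T_4$ and join their $k$ spare links by a path. The resulting graph is connected. It is outerplanar, because each of its blocks is an edge or a $5$-cycle. Now apply Theorem \ref{thm-main}.

(ii) Let $k$ be the largest integer with $k \le \frac{n}{25}$ and $k \equiv n \pmod 6$. Then $k > \frac{n}{25} - 6$, and $k \ge 2$ because $\frac{n}{25} \ge 7$. Moreover, $n - 25k = 6t$ for an integer $t \ge 0$. In the graph of item (i), enlarge one copy of $T_4$ to $T_{4+t}$. The new graph has order $n$, and Theorem \ref{thm-main} gives the bound.
\end{proof}

To compare these results with the known upper bound, let
\[
g(d) = \lim_{n \rightarrow \infty} \sup \left\{ \frac{\gamma_g(G)}{n(G)} \;:\; \delta(G) \ge d, \; n(G) \ge n \right\},
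\]
and define $g_c(d)$ in the same way using only connected graphs. Conjecture \ref{conj-half} predicts $g(2) = g_c(2) = \frac{1}{2}$. Portier and Versteegen \cite{PoVe} proved that $\gamma_g(G) \le \frac{10n(G)+1}{17}$ whenever $\delta(G) \ge 2$. Together with Corollaries \ref{cor-19} and \ref{cor-25}, this gives the following.

\begin{cor}\label{cor-g}
$\frac{10}{19} \le g(2) \le \frac{10}{17}$ and $\frac{13}{25} \le g_c(2) \le \frac{10}{17}$.
\end{cor}

\section{Lower bounds for the game isolation number}

We now turn to the isolation game. The plan is the same as before: we start from a piece that attains the conjectured rate exactly and join three copies of it to a new vertex.

A \emph{leg} at a vertex $u$ is a path $abc$ or a triangle $abc$, joined to the rest of the graph only by the edge $ua$. A \emph{branch} is a vertex $u$ together with two disjoint legs at $u$. These seven-vertex graphs already occur in the extremal examples of \cite{BDJKR, BDHK}. A \emph{crown} consists of three disjoint branches, with vertices $u_1, u_2, u_3$ in the role of $u$, a vertex $w$ adjacent to $u_1, u_2, u_3$, and a vertex $z$ adjacent to $w$. It has $23$ vertices, and we call $z$ its \emph{root}.

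\begin{thm}\label{thm-iso}
Let $G$ be a graph of order $n = 23k$ obtained from $k$ disjoint crowns by adding any set of edges between their roots. Then
\[
\min\{\iota_g(G), \iota_g'(G)\} \ge 10k = \frac{10}{23}n.
\]
\end{thm}

\begin{proof}
Call the vertices $z, w, u_1, u_2, u_3$ of a crown its \emph{inner} vertices. A leg or a branch is \emph{untouched} if it contains no played vertex. In a given position, we classify the unplayed inner vertices of each crown as follows.
\begin{itemize}
\item An unplayed $u_i$ is \emph{fresh}, \emph{pending} or \emph{lost} if, respectively, two, one or none of its legs are untouched.
\item An unplayed $w$ is \emph{pending}.
\item An unplayed $z$ is \emph{pending} if none of $w, u_1, u_2, u_3$ has been played, and \emph{lost} otherwise.
\end{itemize}
Let $P$ and $L$ be the numbers of pending and of lost vertices in $G$, and put $\Psi = P + 2L$. At the start, $\Psi = 2k$. We need three observations.
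\begin{enumerate}
\item[(1)] \emph{A move increases $\Psi$ by at most $1$.} The played vertex itself contributes nothing afterwards. Apart from it, a move in a leg can change only the class of the vertex $u_i$ of that leg, from fresh to pending or from pending to lost. A move at $w$ or at some $u_i$ can change only the class of $z$, from pending to lost. A move at $z$ changes no other class.
\item[(2)] \emph{A fresh or pending $u_i$ is legal.} Indeed, it has an untouched leg $abc$, and then $a, b \in R(S)$.
\item[(3)] \emph{Suppose that $w$ is unplayed and its crown has an untouched branch. Then $w$ is legal, and so is $z$ if it is pending.} Indeed, the untouched branch lies in $R(S)$. If $z$ is pending, then also $w \in R(S)$, and $w$ has a neighbor in that branch.
\end{enumerate}

We say that a crown is of \emph{type A} if it contains no played vertex. It is of \emph{type B} if $z$ is played, $w$ is not, and at most one other vertex of the crown is played. It is of \emph{type C} if $w$ is played. A position is \emph{safe} if every crown is of one of these types and $\Psi \le 2k$. The initial position is safe, and we verify the conditions of Lemma \ref{la-safe}.

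We first record one more fact.
\begin{enumerate}
\item[(4)] \emph{If every crown is of type A, B or C and $P \ge 1$, then some legal move preserves this property of the crowns and decreases $\Psi$ by $1$.}
\end{enumerate}
If there is a crown of type A, play its root. Otherwise, if there is a crown of type B, play its vertex $w$. If all crowns are of type C, then the pending vertices are of the form $u_i$, and we play one of them. These moves are legal by (2) and (3). Each of them uses up one pending vertex and changes no other class. This proves (4).

\medskip\noindent
\emph{Condition (a).} If $P \ge 1$, Staller uses (4). If $P = 0$, then all crowns are of type C. She plays a fresh vertex if there is one, which leaves $\Psi$ unchanged. If there is none, then every unplayed inner vertex is already lost. No move can then increase $\Psi$, and she plays any legal vertex.

\medskip\noindent
\emph{Condition (b).} Suppose that, from a safe position, Dominator plays a vertex $v$ of a crown $Q$. By (1), now $\Psi \le 2k+1$.

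\medskip\noindent
\emph{Case 1: $Q$ is now of type C.} If $\Psi \le 2k$, the position is safe. Otherwise $\Psi = 2k+1$ is odd, so $P \ge 1$, and Staller uses (4).

\medskip\noindent
\emph{Case 2: $Q$ was of type A and $v$ lies in a leg.} The root $z$ is still pending, and it is legal by (3). Staller plays it. Then $Q$ is of type B and $\Psi \le 2k$.

\medskip\noindent
\emph{Case 3: neither of the previous cases applies.} Then $w$ is unplayed. Either $Q$ was of type B, or it was of type A and $v \in \{z, u_1, u_2, u_3\}$. In both situations, $z$ is no longer pending and at most two vertices in the branches of $Q$ are played. So one branch is untouched, and $w$ is legal by (3). Staller plays $w$, which changes no other class. Then $Q$ is of type C and $\Psi \le 2k$.

\medskip
By Lemma \ref{la-safe}, Staller can force a safe final position $S$, whoever begins. As there is no legal move, (4) gives $P = 0$, and (2) shows that no vertex is fresh. Thus every unplayed inner vertex is lost. Since $2L = \Psi \le 2k$, at least $4k$ of the $5k$ inner vertices belong to $S$.

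Finally, each of the $6k$ legs $abc$ contains a vertex of $S$, as otherwise the edge $bc$ would lie in the remainder. Altogether, $|S| \ge 10k$.
\end{proof}

\begin{cor}\label{cor-iso}
Let $k \ge 7$ and $n = 23k$. Then $\iota_g(G) \ge \frac{10}{23}n > \lceil \frac{3}{7}n \rceil$ holds
\begin{enumerate}
\item[(i)] for some tree $G$ of order $n$, and
\item[(ii)] for some connected graph $G$ of order $n$ with $\delta(G) = 2$.
\end{enumerate}
In particular, Conjecture \ref{conj-37} is false.
\end{cor}

\begin{proof}
Join the roots of $k$ crowns by a path. Take all legs to be paths for (i) and triangles for (ii). The assertion follows from Theorem \ref{thm-iso}, because $\frac{3}{7}n = 10k - \frac{k}{7} \le 10k-1$.
\end{proof}

\section{Open problems}

Our results refute the two conjectures, but they do not determine the constants that should replace $\frac{1}{2}$ and $\frac{3}{7}$. For the domination game, the present state is given in Corollary \ref{cor-g}.

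\begin{prob}
Determine $g(2)$ and $g_c(2)$. Are they equal?
\end{prob}

The graphs of Theorem \ref{thm-main} rely on bridges and on vertices of degree $2$. On the other hand, the bound of Conjecture \ref{conj-half} is valid for minimum degree at least $5$ by \cite{Buj}.

\begin{prob}
Does $\gamma_g(G) \le \lceil \frac{n(G)}{2} \rceil$ hold when $\delta(G) \ge 3$? Does it hold when $G$ is $2$-connected?
\end{prob}

Rall conjectured the same inequality for graphs with a Hamiltonian path (see \cite{BIK}). Our graphs have at least three pendant cycles and hence no such path, so they do not decide his conjecture.

\begin{prob}
Can the units be replaced by pieces that a Hamiltonian path can traverse, so as to obtain a counterexample to Rall's conjecture?
\end{prob}

For the isolation game, Corollary \ref{cor-iso} and the upper bounds of \cite{BDJKR, BDHK} place the best asymptotic constant between $\frac{10}{23}$ and $\frac{5}{11}$ for trees, and between $\frac{10}{23}$ and $\frac{1}{2}$ for connected graphs.

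\begin{prob}
Determine these two constants. In particular, is $\iota_g(T) \le \frac{7}{16}n(T) + O(1)$ for all trees $T$?
\end{prob}

\end{document}
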